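\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntt}[thm]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title{Formal immersions of $X_0(p)$ into the winding quotient for almost all primes $p$}
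\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J_e$ be the winding quotient of $J_0(p)$, and fix $d\ge 1$. For all primes $p$ outside a set of density zero, we determine where the map from the $d$-th symmetric power of $X_0(p)$ to $J_e$ is a formal immersion, in characteristic $0$ and on the smooth locus in characteristic $p$. It fails to be one exactly at the divisors containing a fibre of the Atkin--Lehner quotient map. In particular Parent's criterion holds for almost all primes.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Pour $d$ fix\'e et pour presque tout nombre premier $p$, nous d\'eterminons les points o\`u la puissance sym\'etrique $d$-i\`eme de $X_0(p)$ s'envoie dans le quotient d'enroulement par une immersion formelle. En particulier, le crit\`ere de Parent vaut sur un ensemble de nombres premiers de densit\'e $1$.
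\end{abstract}

\section{Introduction}

Formal immersions of modular curves into abelian varieties of rank zero have been studied by Mazur \cite{Maz}, Kamienny \cite{Kam}, Merel \cite{Me1,Me2}, Parent \cite{Pa} and Rebolledo \cite{Re}. For Shimura curves they have been studied by Parent and Yafaev \cite{PY} and by Gillibert \cite{Gi}.

Let $p\ge5$ be prime. The \emph{winding quotient} $J_e$ is the optimal quotient of $J_0(p)$ attached to the newforms $f$ with $L(f,1)\ne0$. Let $\J_e$ be its N\'eron model over $\Z_p$. Let $\X$ be the Deligne--Rapoport model of $X_0(p)$ over $\Z_p$, with smooth locus $\X_{\rm sm}$ and Atkin--Lehner involution $w$. For $d\ge1$ there is a morphism on the $d$-th symmetric power
$$f_d\colon \X_{\rm sm}^{(d)}\longrightarrow \J_e,\qquad Z\longmapsto [Z-d\,\infty].$$
It is a \emph{formal immersion} at a geometric point if its cotangent map is surjective there.

At the point $d\,\infty$ this is a question about $q$-expansions, which Merel answered in his proof of uniform boundedness \cite{Me1}; see Yap \cite{Ya} for a recent second proof. Away from the cusps much less is known. For $d=1$ and characteristic $p$, Merel \cite{Me2} and Parent \cite{Pa} expressed the question in terms of the set $S$ of supersingular $j$-invariants. Let $W\subset\Z^S$ be the lattice of divisors of degree zero that belong to $J_e$ (Definition \ref{defW}). \emph{Parent's criterion} is the following statement:
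\begin{equation}\label{crit}\tag{C}
\text{for every ordinary } j\in\F_p \text{ there is } v\in W \text{ with } \sum_{s\in S}\frac{v_s}{j-s}\neq0 .
\end{equation}
Parent proved it for a set of primes of density $1-7/2^9$, using Gross vectors of class number one. Rebolledo \cite{Re} raised the density to $1-9/2^{10}$ with the Gross--Kudla formula, and to our knowledge this is the best previous result. Both arguments use a fixed finite list of vectors, and such a list leaves out the positive proportion of primes that split in all the quadratic fields involved.

In this article we reach density one. We do so for every $d$, at every geometric point, and in both fibres.

\begin{thm}\label{main}
Let $d\ge1$. The following holds for all primes $p$ outside a set of natural density zero.
\begin{itemize}
\item[(1)] Let $Z$ be a geometric point of $\X_{\rm sm}^{(d)}$, of characteristic $0$ or $p$. Then $f_d$ is a formal immersion at $Z$ if and only if $Z$ contains no divisor of the form $x+w(x)$.
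\item[(2)] On the effective divisors of degree $d$ supported on a given component of $\X_{\rm sm}\otimes\overline{\F}_p$, the map $f_d$ is injective.
\end{itemize}
\end{thm}

\begin{cor}\label{cormain}
For all primes $p$ outside a set of density zero, criterion \eqref{crit} holds, even for all ordinary $j\in\overline{\F}_p$. Moreover the differentials $f(z)\,dz$, where $f$ runs over the newforms of level $p$ with $L(f,1)\ne0$, have no common zero on $X_0(p)(\mathbb{C})$.
\end{cor}

We do not prove these statements for all large $p$, and we give no rate for the exceptional set. The original purpose of \eqref{crit} was the triviality of $X_0^+(p^r)(\Q)$ for $r>1$. That has since been obtained for large $p$ by Runge's method \cite{BP,BPR}, which bypasses the criterion and does not prove it.

Here is an outline of the proof. If $p$ is inert in the quadratic order of discriminant $D$, the roots of the Hilbert class polynomial $H_D$ modulo $p$ form a Gross vector. Combinations of these vectors of degree zero lie in $W$ (Section 2). A failure of the theorem in characteristic $p$ therefore gives a nonconstant rational function $\varphi$ of bounded degree whose trace, or norm, over the roots of $H_D$ is trivial for all inert $D$.

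In Section 3 we study the same conditions in characteristic $0$. Given finitely many algebraic numbers, we find a discriminant $D$ and an auxiliary prime modulo which exactly one root of $H_D$ meets these numbers. That root then controls the valuation of the trace and of the norm. If one of the numbers is not a singular modulus, we use a prime of ordinary reduction. If all of them are singular moduli, we use a supersingular prime at which two CM orders generate the whole endomorphism ring. The order generated by two CM orders was introduced in this context by Gross and Zagier \cite{GZ} and by Kaneko \cite{Kan}. Related non-commutation arguments separate Gross vectors in \cite[\S2.2]{Gi} and \cite{Ya}.

The discriminants obtained fill infinitely many square classes, so almost every $p$ is inert in one of them. In Section 4 a Noetherian induction makes this uniform in $\varphi$ and transfers it to characteristic $p$. The generic fibre is then treated by expanding differentials on residue discs and supersingular annuli.

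\section{Gross vectors}

Throughout, $k=\overline{\F}_p$, $R$ is the ring of Witt vectors of $k$, and $L=R[1/p]$. A \emph{discriminant} is a negative integer $D\equiv0,1 \bmod 4$. We write $O_D$ for the corresponding order, $h(D)$ for its class number, and $H_D\in\Z[T]$ for its Hilbert class polynomial, which is monic and irreducible.

\subsection{The winding lattice}

By \cite[VI.6]{DR}, the fibre $\X_k$ is the union of two projective lines $\Gamma_\infty$ and $\Gamma_0$, exchanged by $w$. We identify the component $\Gamma_\infty$ containing the cusp $\infty$ with the $j$-line. The two components cross at the points of $S$, and $w$ sends the node $s$ to the node $s^p$. Put $U=\Gamma_\infty\setminus S$.

The completed local ring of $\X_R$ at $s\in S$ is
$$R[[T_s,T'_s]]/(T_sT'_s-\varpi_s),\qquad 0\ne\varpi_s\in pR,$$
where $T_s$ restricts to a uniformizer on $\Gamma_\infty$. The dualizing sheaf $\Omega$ is generated there by $dT_s/T_s$. At $s\in U(k)$ we choose $T_s$ so that the completed local ring is $R[[T_s]]$.

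Let $\mathcal P^0\subset\Z^S$ be the group of divisors of degree zero. For $v\in\mathcal P^0$ put
$$F_v=\prod_{s\in S}(j-s)^{v_s}\in k(j).$$
The Hecke operators prime to $p$ act on $\mathcal P^0$. The space $\mathcal P^0\otimes\mathbb{C}$ is a direct sum of eigenlines, one for each newform of weight $2$ and level $p$ \cite{Gr1}.

\begin{dfn}\label{defW}
The \emph{winding lattice} $W$ consists of the $v\in\mathcal P^0$ whose component on the line of $f$ vanishes whenever $L(f,1)=0$.
\end{dfn}

We call \emph{winding differential} the pull-back to $X_0(p)$ of an invariant differential on $J_e$. A newform with $L(f,1)\ne0$ has root number $+1$, so every winding differential satisfies
\begin{equation}\label{anti}
w^*\omega=-\omega .
\end{equation}

\begin{prop}\label{torus}
\begin{itemize}
\item[(a)] For $v\in\mathcal P^0$ there is a unique $\omega_v\in H^0(\X_R,\Omega)$ with residue $v_s$ at each node $s$. Its restriction to $U$ is $dF_v/F_v$. If $v\in W$, it is a winding differential.
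\item[(b)] The identity component of $\J_e\otimes k$ is $\Hom(W,\Gm)$. The restriction of $f_1$ to $U$ is $z\mapsto(F_v(z))_{v\in W}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The residue at a node is the constant term of the coefficient of $dT_s/T_s$. The residue map $H^0(\X_R,\Omega)\to\mathcal P^0\otimes R$ is bijective modulo $p$, because both components are rational, so it is bijective. A differential on $\Pro^1$ with simple poles is determined by its residues, which gives the restriction to $U$. The last assertion holds because the residue map is Hecke equivariant \cite[Prop.~A.2]{Em1}.

(b) Write $J=J_0(p)$, and let $X(\cdot)$ and $\Phi(\cdot)$ denote character groups and component groups at $p$. The identity component for $J$ is $\mathrm{Pic}^0(\X_k)=\Hom(\mathcal P^0,\Gm)$, compatibly with the Hecke operators \cite[\S\S2--3]{Ri}. With a suitable orientation, the class of $z-\infty$ is $v\mapsto F_v(z)$. The quotient map embeds $X(J_e)$ in $W$ with finite index, so it remains to see that the image is saturated.

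The quotient is optimal, so $X(J^\vee)\to X(J_e^\vee)$ is surjective \cite{CS}. By Grothendieck's description of component groups \cite[Exp.~IX, \S11]{SGA}, the maps
$$\Phi(J)\to\Phi(J_e)\qquad\text{and}\qquad \Hom(\mathcal P^0,\Z)\to\Hom(X(J_e),\Z)$$
then have the same cokernel. Emerton \cite{Em2} proved that the first is surjective for every optimal quotient of $J_0(p)$. Hence $X(J_e)=W$.
\end{proof}

The next lemma describes a winding differential near a node where it has no residue.

\begin{lem}\label{expansion}
The coordinates can be chosen so that $w^*T_{s^p}=T'_s$ for all $s\in S$. With this choice, let $v\in W$ and $s\in S$ satisfy $v_s=v_{s^p}=0$. Then there are $A_s,A_{s^p}\in R[[T]]$, linear in $v$, such that at the node $s$
$$\omega_v=A_s(T_s)\,dT_s-w^*\big(A_{s^p}(T_{s^p})\,dT_{s^p}\big),$$
and likewise with $s$ and $s^p$ exchanged. Moreover $A_s(T_s)\,dT_s$ reduces to the expansion of $dF_v/F_v$ at $s$.
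\end{lem}

\begin{proof}
If $s\neq s^p$, define the coordinates at $s^p$ by transport under $w$. If $s=s^p$, then $w^*T_s$ and $T_s'$ have the same divisor, so $w^*T_s=\varepsilon T'_s$ for a unit $\varepsilon$. From $w^2=1$ we get $w^*\varepsilon=\varepsilon$. Since $p$ is odd, $\varepsilon$ has a $w$-invariant square root $\delta$. We replace $(T_s,T_s')$ by $(T_s/\delta,\delta T_s')$.

Every element of the completed local ring is uniquely of the form $a+T_sA(T_s)+T'_sB(T'_s)$, with $a\in R$ and $A,B\in R[[T]]$. As $v_s=0$, we obtain
$$\omega_v=A_s(T_s)\,dT_s-B_s(T'_s)\,dT'_s.$$
Now \eqref{anti} gives $B_s=A_{s^p}$. The last assertion follows by restriction to $\Gamma_\infty$, where $T'_s=0$.
\end{proof}

\subsection{Gross vectors and class polynomials}

If $\left(\frac Dp\right)=-1$, all the roots of $H_D$ in $k$ are supersingular \cite{De}.

\begin{dfn}
For such a $D$, the \emph{Gross vector} $\gamma_D\in\Z^S$ is the divisor of zeros of $H_D \bmod p$. Its degree is $h(D)$.
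\end{dfn}

Up to the factor $\frac12\#O_D^*$, this is the vector that Gross defines by counting optimal embeddings; see \cite[\S2.1]{Gi} for the comparison.

\begin{prop}\label{gross}
Every integral linear combination of Gross vectors that has degree zero lies in $W$.
\end{prop}

\begin{proof}
This is contained in \cite[Prop.~4.2]{Pa}. For fundamental $D$, the squared norm of the $f$-component of $\gamma_D$ is proportional to $L(f,1)L(f\otimes\chi_D,1)$ by \cite[Cor.~11.6]{Gr1} and \cite{Zh}. The other Gross vectors are rational combinations of Hecke translates of these.
\end{proof}

\section{Isolating a root of a class polynomial}

The prime $p$ plays no role in this section. A \emph{square class} is an element of $\Q^*/\Q^{*2}$. Our aim is the following result.

\begin{prop}\label{isolate}
Let $\alpha_1,\dots,\alpha_r$ be distinct algebraic numbers, with $r\geq1$. Let $\mathcal C$ be a finite set of square classes, and let $\ell_0>0$. There are a discriminant $D$ whose class is not in $\mathcal C$, and a prime $\fl$ of $\Qb$ of residue characteristic $\ell>\ell_0$, such that exactly one root of $H_D$ in $\Qb$ is congruent modulo $\fl$ to one of the $\alpha_i$.
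\end{prop}

\begin{ntt}
Let $E_i$ be an elliptic curve of invariant $\alpha_i$, all of them defined over one number field $K_0$. We enlarge $\mathcal C$ so that it contains the classes of $-1$, of $-3$, and of the discriminants of those $E_i$ that have complex multiplication. A bar denotes reduction modulo $\fl$. Endomorphisms and isogenies are geometric.
\end{ntt}

\begin{lem}\label{ordinary}
Proposition \ref{isolate} holds if $E_1$ has no complex multiplication.
\end{lem}

\begin{proof}
Let $I$ be the set of $i\ne1$ for which $E_i$ is isogenous to $E_1$. For $i\in I$ choose a cyclic isogeny $E_1\to E_i$; its degree $n_i$ is greater than $1$. Let $\mathcal Q$ be a finite set of primes containing the prime factors of the $n_i$. For each negative class $c\in\mathcal C$, we also put in $\mathcal Q$ a prime that splits in $\Q(\sqrt c)$.

By Serre \cite{Se1}, the Galois image in $\prod_{q\in\mathcal Q}\GL(T_qE_1)$ is open. For $m$ large it therefore contains all the elements
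\begin{equation}\label{frob}
(1+q^m\eta_q)_{q\in\mathcal Q},\qquad \eta_q\in\End(T_qE_1)\ \text{ irreducible modulo } q .
\end{equation}
These form a nonempty open and closed set, stable under conjugation. By Chebotarev's theorem, the primes of $K_0$ of degree one whose Frobenius has the form \eqref{frob} have positive density.

From these primes we remove three sets of density zero:
\begin{itemize}
\item the primes of bad reduction, and those above primes of $\mathcal Q$ or primes $\le\ell_0$;
\item the supersingular primes of $E_1$ \cite{Se2};
\item for each $i\notin I\cup\{1\}$ such that $E_i$ has no complex multiplication, the primes where the Frobenius traces of $E_1$ and $E_i$ agree up to sign.
\end{itemize}
The last set has density zero because the image of Galois on the $2$-adic Tate modules of $E_1$ and $E_i$ is open in the group of pairs with equal determinants \cite[\S6]{Se1}, \cite{Fa}. Let $\fl$ lie above one of the remaining primes.

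The curve $\bar E_1$ is ordinary; write $\End(\bar E_1)=O_D$. For $q\in\mathcal Q$ we have
$$O_D\otimes\Z_q=\Q_q(\eta_q)\cap\End(T_qE_1)=\Z_q[\eta_q],$$
which is the ring of integers of the unramified quadratic extension of $\Q_q$. So every $q\in\mathcal Q$ is inert in $\Q(\sqrt D)$, and the class of $D$ is not in $\mathcal C$.

By Deuring \cite{De}, reduction modulo $\fl$ is a bijection from the roots of $H_D$ to the invariants of the curves over $\overline\F_\ell$ with endomorphism ring $O_D$. It remains to check that $\End(\bar E_i)\not\simeq O_D$ for $i\ne1$.

Suppose $i\in I$, and let $q\mid n_i$. The lattice $T_qE_i$ is not homothetic to $T_qE_1$, so it is not stable under $\Z_q[\eta_q]$. Hence $\End(\bar E_i)$ is not maximal at $q$.

Suppose $E_i$ has complex multiplication. Then $\End(\bar E_i)$ contains an order in a quadratic field other than $\Q(\sqrt D)$.

In the remaining case, if $\End(\bar E_i)\simeq O_D$, the two Frobenius endomorphisms are integers of $\Q(\sqrt D)$ of prime norm $\ell$. The units of this field are $\pm1$, so their traces agree up to sign. We have excluded this.
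\end{proof}

For singular moduli, ordinary primes give only finitely many square classes, so we need supersingular primes. Let $B_\ell$ be the quaternion algebra over $\Q$ ramified at $\ell$ and $\infty$. We begin with two classical facts. The first is the computation of \cite{GZ,Kan}.

\begin{lem}\label{order}
Let $D'$ and $D$ be discriminants. Let $u,v$ be non-commuting elements of a definite quaternion algebra over $\Q$, with $u^2=D'$, $v^2=D$ and $uv+vu=2t$. Put $\theta=(D'+u)/2$ and $\xi=(D+v)/2$.

Then $\theta$ and $\xi$ lie in a common order if and only if $t\in\Z$ and $t\equiv DD' \bmod 2$. In that case they generate an order with basis $1,\theta,\xi,\theta\xi$ and reduced discriminant $(DD'-t^2)/4>0$.
\end{lem}

\begin{proof}
The elements $\theta$ and $\xi$ are integral, and $\Trd(\theta\xi)=(DD'+t)/2$. So the condition is necessary. It is sufficient because
$$\theta\xi+\xi\theta=\Trd(\theta)\xi+\Trd(\xi)\theta+\Trd(\theta\xi)-\Trd(\theta)\Trd(\xi).$$
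The reduced discriminant is $\Nrd(\theta\xi-\xi\theta)=\frac14\Nrd(uv-t)=(DD'-t^2)/4$.
\end{proof}

\begin{lem}\label{deuring}
Let $\bar E,\bar E'$ be supersingular elliptic curves over $\overline\F_\ell$.
\begin{itemize}
\item[(a)] Let $O\subset\End(\bar E)$ be an optimally embedded quadratic order of discriminant $D$, with $\left(\frac D\ell\right)=-1$. Then $(\bar E,O)$ has a unique lift to characteristic $0$, and this lift has endomorphism ring $O$.
\item[(b)] A ring isomorphism $\End(\bar E)\to\End(\bar E')$ that respects the actions on the tangent spaces is induced by an isomorphism $\bar E\to\bar E'$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), see \cite[\S2]{Gr2} and \cite[\S2]{GZ}.

For (b), the Skolem--Noether theorem shows that the isomorphism is induced by a quasi-isogeny $g$. Then $g^{-1}\Hom(\bar E,\bar E')$ is a two-sided fractional ideal of the maximal order $\End(\bar E)$. Up to $\Q^*$, it is the unit ideal or the prime above $\ell$. After scaling, $g$ is therefore an isomorphism or an isogeny of degree $\ell$. In the second case $g$ is the Frobenius isogeny followed by an isomorphism, so it replaces the tangent action $\End(\bar E)\to\F_{\ell^2}$ by its conjugate. This is excluded.
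\end{proof}

\begin{lem}\label{supersingular}
Proposition \ref{isolate} holds if all the $E_i$ have complex multiplication.
\end{lem}

\begin{proof}
Let $D_i$ be the discriminant of $\End(E_i)$, and number the curves so that $|D_1|$ is maximal.

\emph{Choice of $D$ and $\ell$.} If $D_1$ is odd, put $t=1$ and let $D$ run over the odd discriminants. If $D_1$ is even, put $t=2$ and let $D$ run over the even discriminants. In both cases
$$\ell=\frac{DD_1-t^2}{4}$$
runs through an arithmetic progression of difference $|D_1|$ whose terms are prime to $D_1$. It is prime for $\gg Y/\log Y$ values of $D$ with $|D|\le Y$. Only $O(\sqrt Y)$ of these $D$ have their class in $\mathcal C$.

So we may choose $D$ with class outside $\mathcal C$ and $|D|>4$, such that $\ell$ is a prime greater than $\max(\ell_0,2)$. Note that $\ell\nmid DD_1$.

\emph{Choice of $\fl$.} The relations $u^2=D_1$, $v^2=D$, $uv+vu=2t$ define a definite quaternion algebra. By Lemma \ref{order} it contains the order $\mathcal O=\Z\langle\theta,\xi\rangle$, of reduced discriminant $\ell$. Hence the algebra is $B_\ell$ and $\mathcal O$ is maximal. The orders $\Z[\theta]\simeq O_{D_1}$ and $\Z[\xi]\simeq O_D$ are optimally embedded, because $1,\theta,\xi$ are part of a basis of $\mathcal O$. The prime $\ell$ is inert in both.

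By \cite{De}, we have $\mathcal O=\End(\bar E)$ for a supersingular curve $\bar E$. Given a prime of $\Qb$ above $\ell$, the lift of $(\bar E,\Z[\theta])$ has a root of $H_{D_1}$ as its invariant. As $H_{D_1}$ is irreducible, we can choose the prime $\fl$ so that this root is $\alpha_1$. Let $\beta_0$ be the invariant of the lift of $(\bar E,\Z[\xi])$. It is a root of $H_D$, and $\beta_0\equiv\alpha_1 \bmod\fl$.

\emph{Uniqueness.} Suppose that a root $\beta$ of $H_D$ is congruent to some $\alpha_i$. The common reduction $\bar E'$ is supersingular, and $\mathcal O'=\End(\bar E')$ contains the endomorphism rings of the two CM curves. Let $u'$ and $v'$ be square roots of $D_i$ and $D$ in these two subrings. They do not commute, since they generate non-isomorphic fields. Write $u'v'+v'u'=2t'$. By Lemma \ref{order},
$$DD_i-t'^2=4\ell m,$$
where $m\ge1$ is the index in $\mathcal O'$ of the order generated by the two subrings.

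If $|D_i|<|D_1|$, then
$$DD_i\le DD_1-|D|=4\ell+t^2-|D|<4\ell,$$
which is impossible. So $D_i=D_1$, and $4\ell m+t'^2=4\ell+t^2$. This forces $m=1$ and $t'=\pm t$. Changing the sign of $v'$ if necessary, we may assume $t'=t$.

We thus have two ring isomorphisms $\mathcal O\to\mathcal O'$, given by $(u,v)\mapsto\pm(u',v')$. There are exactly two ring homomorphisms $\mathcal O\to\overline\F_\ell$, and they take opposite nonzero values on $u$. So one of the two isomorphisms respects the tangent actions.

By Lemma \ref{deuring}(b), it comes from an isomorphism $\bar E\to\bar E'$. This carries $\Z[\xi]$ onto the endomorphism ring of the curve of invariant $\beta$. By Lemma \ref{deuring}(a), $\beta=\beta_0$.
\end{proof}

Lemmas \ref{ordinary} and \ref{supersingular} together prove Proposition \ref{isolate}. We shall use it in the following form, where $\beta$ runs over the roots of $H_D$.

\begin{cor}\label{detect}
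Let $\varphi\in\Qb(T)$ be nonconstant. Each of the following conditions is satisfied by discriminants $D$ in infinitely many square classes:
\begin{itemize}
\item[(a)] no $\beta$ is a pole of $\varphi$, and $\sum_\beta\varphi(\beta)\ne0$;
\item[(b)] no $\beta$ is a zero or a pole of $\varphi$, and $\prod_\beta\varphi(\beta)\ne1$.
\end{itemize}
\end{cor}

\begin{proof}
The first half of each condition excludes only finitely many $D$.

For (b), apply Proposition \ref{isolate} to the finite zeros and poles of $\varphi$, of which there is at least one. If $\ell_0$ is large, these points are $\fl$-integral and distinct modulo $\fl$, and the leading coefficient of $\varphi$ is an $\fl$-adic unit. The $\beta$ are algebraic integers, so exactly one of the $\varphi(\beta)$ is not a unit. Hence the product is not $1$.

For (a), suppose first that $\varphi$ has a finite pole, and apply Proposition \ref{isolate} to its finite poles. If $\ell_0$ is large, they are integral and distinct modulo $\fl$, and the nonzero coefficients in the partial fraction expansion of $\varphi$ are units. Then exactly one of the $\varphi(\beta)$ is not integral, so the sum is not $0$.

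Suppose now that $\varphi$ is a polynomial. On the standard fundamental domain, $|j(\tau)|=e^{2\pi\,\mathrm{Im}\,\tau}+O(1)$. So one complex root of $H_D$ has absolute value $e^{\pi\sqrt{|D|}}+O(1)$, and the others are $O(e^{\pi\sqrt{|D|}/2})$. As $h(D)=O(|D|)$, the first root dominates the sum for all large $|D|$.
\end{proof}

\section{Formal immersions into the winding quotient}

The discriminants in Corollary \ref{detect} depend on $\varphi$, and a given $p$ can use only those in which it is inert. The next lemma deals with both difficulties. For a set $\D$ of discriminants, let $\D(p)$ be the set of $D\in\D$ with $\left(\frac Dp\right)=-1$.

\begin{lem}\label{noether}
Let $V$ be an affine scheme of finite type over $\Z$, and let $(G_D)$ be a family of regular functions on $V$ indexed by the discriminants. Suppose that for every $y\in V(\Qb)$, the $D$ with $G_D(y)\ne0$ fill infinitely many square classes.

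Then for every $\eta>0$ there is a finite set $\D$ with the following property. For all $p$ outside a set of density at most $\eta$, the functions $G_D$ with $D\in\D(p)$ have no common zero in $V(\overline\F_p)$.
\end{lem}

\begin{proof}
We first claim that for every closed subset $Y\subset V_{\Qb}$ and every $\eta>0$, there is a finite set $\D$ such that the primes $p$ for which the $G_D$, $D\in\D(p)$, have a common zero \emph{on $Y$} have density at most $\eta$.

We use induction on $\dim Y$, the empty case being trivial. Enlarging $\D$ can only shrink the set of bad primes, so we may treat the components separately and assume $Y$ irreducible. Pick $y\in Y(\Qb)$ and an integer $n$ with $2^{-n}\le\eta/2$. An infinite set of square classes spans an $\F_2$-vector space of infinite dimension. So there are $D_1,\dots,D_n$ with independent classes and with $G_{D_i}(y)\ne0$.

Each $Y_i=Y\cap\{G_{D_i}=0\}$ has smaller dimension than $Y$. Let $\D_i$ be the set given by induction for $Y_i$ and $\eta/2n$. Let $\D$ be the union of the $\D_i$ and $\{D_1,\dots,D_n\}$. Outside a set of primes of density $2^{-n}$, some $D_i$ lies in $\D(p)$, and then every common zero on $Y$ lies on $Y_i$. The claim follows.

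Now take $Y=V_{\Qb}$. If a subset of $\D$ gives functions with no common zero on $V_{\Qb}$, then by the Nullstellensatz the ideal that they generate contains a nonzero integer. As $\D$ has finitely many subsets, it suffices to discard finitely many more primes.
\end{proof}

\begin{prop}\label{key}
Let $N\ge1$. For all $p$ outside a set of density zero, the following holds for every nonconstant $\varphi\in k(T)$ of degree at most $N$.
\begin{itemize}
\item[(a)] Let $\Sigma\subset k$ have at most $N$ elements and contain the finite poles of $\varphi$. There is $v\in W$, with support disjoint from $\Sigma$, such that $\sum_sv_s\varphi(s)\ne0$.
\item[(b)] If $\varphi$ has no zero or pole in $S$, there is $v\in W$ such that $\prod_s\varphi(s)^{v_s}\ne1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V$ be the affine $\Z$-scheme of triples $(A,B,Q)$. Here $A$ and $B$ are binary forms of the same degree, between $1$ and $N$, with invertible resultant, and $Q$ is a monic polynomial of degree $N$. Over a field, such a triple defines the nonconstant function $A(T,1)/B(T,1)$.

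Write $A(\beta)$ for $A(\beta,1)$, and similarly for $B$. With $\beta,\beta'$ running over the roots of $H_D$, put $a_D=\prod_\beta A(\beta)$, $b_D=\prod_\beta B(\beta)$, and
$$G_D^{+}=b_D\cdot\prod_\beta Q(\beta)\cdot\sum_\beta A(\beta)\prod_{\beta'\ne\beta}B(\beta'),\qquad G_D^{\times}=a_Db_D(a_D-b_D).$$
These expressions are symmetric in the roots, so they are regular functions on $V$. By Corollary \ref{detect}, both families satisfy the hypothesis of Lemma \ref{noether}; the factor $\prod Q(\beta)$ vanishes for only finitely many $D$.

Fix $\eta>0$. Take a finite set $\D$ that works for both families outside a set of primes of density at most $\eta$. Let $p$ lie outside this set and exceed $h(D)$ for all $D\in\D$. Since $\eta$ is arbitrary, it suffices to prove (a) and (b) for this $p$.

Suppose that (a) fails. Let $\D'$ be the set of $D\in\D(p)$ such that $H_D$ has no root in $\Sigma$. For $D,D'\in\D'$, the vector $h(D')\gamma_D-h(D)\gamma_{D'}$ lies in $W$ by Proposition \ref{gross}, and its support avoids $\Sigma$. So there is $c\in k$ with
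$$\sum_s(\gamma_D)_s\,\varphi(s)=c\,h(D)\qquad\text{for all }D\in\D'.$$
Write $\varphi-c=A/B$, and choose $Q$ vanishing on $\Sigma$. Then $G_D^+$ vanishes at $(A,B,Q)$ for all $D\in\D(p)$. This is a contradiction.

Suppose that (b) fails. The homomorphism $v\mapsto\prod_s\varphi(s)^{v_s}$, on the group generated by the $\gamma_D$ with $D\in\D(p)$, is trivial in degree zero. As $k$ is algebraically closed, it has the form $v\mapsto c^{\deg v}$ for some $c\in k^*$. Writing $\varphi/c=A/B$, we find a common zero of the $G_D^\times$ with $D\in\D(p)$. This is again a contradiction.
\end{proof}

For an effective divisor $Z$ on a smooth curve, write $\Omega_Z=H^0(Z,\Omega^1|_Z)$. This is the cotangent space of the symmetric power at $Z$, and the cotangent map of $f_d$ is the restriction of differentials to $Z$.

\begin{cor}\label{jets}
Let $p$ satisfy Proposition \ref{key} for $N$. Let $Z$ be any effective divisor of degree at most $N$ on $\Gamma_\infty$; it may meet $S$. Then $\Omega_Z$ is spanned by the $dF_v/F_v$, where $v\in W$ has support disjoint from $Z$.
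\end{cor}

\begin{proof}
On $\Pro^1$, a nonzero linear form on $\Omega_Z$ can be written $\omega\mapsto\sum_{z\in Z}\res_z(\varphi\omega)$, where $\varphi$ is a nonconstant function whose polar divisor is at most $Z$. By the residue theorem, its value on $dF_v/F_v$ is $-\sum_sv_s\varphi(s)$. Apply Proposition \ref{key}(a), taking for $\Sigma$ the set of finite points of $Z$.
\end{proof}

We can now prove Theorem \ref{main}, which we restate.

\begin{thm}
Let $d\ge1$. For all $p$ outside a set of density zero, $f_d$ is a formal immersion exactly at the geometric points $Z$ of $\X_{\rm sm}^{(d)}$ that contain no divisor $x+w(x)$. Moreover, $f_d$ is injective on the divisors supported on a given component of $\X_{\rm sm}\otimes k$.
\end{thm}

\begin{proof}
Let $p$ satisfy Proposition \ref{key} for $N=2d$.

\emph{Injectivity.} By \eqref{anti} it suffices to treat the component $U$. Let $Z\ne Z'$ be effective divisors of degree $d$ on $U$, and let $\varphi$ have divisor $Z-Z'$. By Weil reciprocity,
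$$F_v(Z-Z')=\prod_s\varphi(s)^{v_s}.$$
By Proposition \ref{key}(b), this differs from $1$ for some $v\in W$. So $f_d(Z)\ne f_d(Z')$ by Proposition \ref{torus}(b).

\emph{Necessity of the condition.} Suppose that $Z\ge x+w(x)$. If $x\ne w(x)$, then by \eqref{anti} the value of a winding differential at $x$ determines its value at $w(x)$. If $x=w(x)$, we are in characteristic $0$. In a coordinate $y$ at $x$ with $w^*y=-y$, a winding differential then has no term in $y\,dy$. In both cases the cotangent map is not surjective.

From now on, $Z$ contains no divisor $x+w(x)$. Replace each point of $Z$ that lies on, or reduces to, $\Gamma_0\setminus S$ by its image under $w$. These images were not in $Z$, so by \eqref{anti} this changes neither the hypothesis nor the surjectivity of the cotangent map. Hence we may assume that all points of $Z$ lie on, or reduce to, $\Gamma_\infty$.

\emph{Characteristic $p$.} Now $Z$ is supported on $U$, and we conclude by Proposition \ref{torus}(b) and Corollary \ref{jets}.

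\emph{Characteristic $0$.} The statement is algebraic, so we may assume that the points of $Z$ are defined over a finite extension $L'$ of $L$, with ring of integers $R'$. Consider the points $x$ of $Z$ that reduce to a node and are not fixed by $w$. Let $Z'$ be the sum of the corresponding points $w(x)$, with the same multiplicities. Then $Z'$ is disjoint from $Z$, and $\deg(Z+Z')\le2d$.

For $s\in\Gamma_\infty(k)$ put
$$P_s(T)=\prod_x\big(T-T_s(x)\big)\in R'[T],$$
where $x$ runs, with multiplicity, over the points of $Z+Z'$ that reduce to $s$. This is a distinguished polynomial, say of degree $n_s$. Let $\bar Z=\sum_sn_s[s]$, and let $W'$ be the group of $v\in W$ with support disjoint from $\bar Z$. If a node $s$ occurs in $\bar Z$, then so does $s^p$.

For $v\in W'$ and $s$ in $\bar Z$, we define a series $A_s\in R[[T]]$. If $s\in U$, it is given by $\omega_v=A_s(T_s)\,dT_s$. If $s\in S$, it is given by Lemma \ref{expansion}. We obtain a linear map
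$$W'\otimes R'\longrightarrow\bigoplus_sR'[[T]]/(P_s),\qquad v\longmapsto(A_s)_s .$$
Modulo the maximal ideal of $R'$, this is the map $v\mapsto dF_v/F_v\in\Omega_{\bar Z}$, which is surjective by Corollary \ref{jets}. The target is a finite $R'$-module, so the map itself is surjective by Nakayama's lemma.

The function $T_s$ is a coordinate on the residue disc or annulus of $s$. So, after extending scalars to $L'$, we can give the forms $A_s(T_s)\,dT_s$ arbitrary jets along $Z$ and zero jets along $Z'$.

By Lemma \ref{expansion}, the corresponding winding differential then has the prescribed jet at every point of $Z$ not fixed by $w$. A fixed point of $w$ reduces to a node and has multiplicity one in $Z$. As $w$ acts by $-1$ on its tangent space, the differential takes twice the prescribed value there. Hence the winding differentials surject onto $\Omega_Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
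The first assertion is Proposition \ref{key}(a) for $N=1$ and $\varphi=1/(j-T)$. The second is Theorem \ref{main}(1) for $d=1$, in characteristic $0$.
\end{proof}

\end{document}
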